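\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\N}{\mathcal N}
\newcommand{\I}{\mathcal I}
\newcommand{\B}{\mathcal B}

\title{\bf A short proof of the large time equivalence\\
of the Navier--Stokes system and its regularizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorems of Cannone and Karch on
small $L^{3,\infty}$ solutions of the Navier--Stokes system: these solutions are
asymptotically stable, and neither Leray's mollification nor Lions'
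hyperviscosity changes their large time behavior. All three results come from
one Neumann series, summed in a closed subspace. We need neither self-similar
initial data nor a smallness condition depending on the Lebesgue exponent. The
two statements on regularized systems are false for some of the forces that
they allow. We give counterexamples, prove these statements under the
integrability condition implicit in the original $L^p$ argument, and show what
remains true without it.
\begingroup\renewcommand{\thefootnote}{}%
\footnotetext{{\it Mathematics Subject Classification}: 35Q30, 76D05, 35B40.}%
\footnotetext{{\it Key words and phrases}: Navier--Stokes system; mollified
nonlinearity; hyperviscosity; Marcinkiewicz spaces; asymptotic stability.}%
\endgroup
\end{abstract}

\section{Introduction}

Weak solutions of the Navier--Stokes system
\begin{equation}\label{NS}
u_t-\Delta u+\PP\nabla\cdot(u\otimes u)=\PP F,\qquad x\in\R^3,\ t>0,
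\end{equation}
are traditionally obtained as limits of solutions of better behaved equations.
Two such equations, due to Leray \cite{Ler} and to J.-L.~Lions \cite{Lio}, are
\begin{align}
v_t-\Delta v+\PP\nabla\cdot((\omega*v)\otimes v)&=\PP F,\label{NSm}\\
w_t-\Delta w+(-\Delta)^{\ell/2}w+\PP\nabla\cdot(w\otimes w)&=\PP F.\label{NSh}
\end{align}
Here $\PP$ is the Leray projection, $0\le\omega\in C_c^\infty(\R^3)$ has
integral $1$, and $\ell>2$. The main result of Cannone and Karch \cite{CK} is
that $u-v$ and $u-w$ are negligible as $t\to\infty$ when the common initial
datum is small in $L^{3,\infty}$. They prove it together with an asymptotic
stability theorem for \eqref{NS}. Their argument derives an integral inequality
for each model and each norm, and closes it by taking upper limits. It relies on
the Meyer--Yamazaki estimate, on regularity results quoted without proof, on
self-similarity for \eqref{NSm}, and on a moment expansion of the kernel for
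\eqref{NSh}.

Our purpose is to replace this by one soft argument. After parabolic rescaling,
both regularizations are convolutions with approximate identities. The error
that they cause therefore tends to zero in measure. Fields with this property
form a closed ideal for the bilinear term, so a Neumann series passes the
property to $u-v$ and $u-w$. Convergence in norm then follows by dominated
convergence.

\medskip
{\bf Notations.} We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$ and
$\|\cdot\|_{p,\infty}$ for that of the Marcinkiewicz space (see Section~3). The
norm of a vector or tensor is the largest norm of a component. We put
$(a\otimes b)_{ij}=a_ib_j$, $(\nabla a)_{ij}=\partial_ia_j$ and
$(\nabla\cdot f)_j=\sum_i\partial_if_{ij}$. Constants $C$ never depend on time
or on the scaling parameter $\lambda$. All references to statements in
\cite{CK} concern its arXiv version of May 2003.

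\section{Results and comments}

Let $S(t)=e^{t\Delta}$ and $S_\ell(t)=e^{-t(-\Delta)^{\ell/2}}$. The kernel
$p_\ell(t)$ of $S_\ell(t)$ has integral $1$, and $C_\ell=\|p_\ell(t)\|_1\ge1$
does not depend on $t$. It is finite because $e^{-|\xi|^\ell}\in H^2(\R^3)$. If
$K(s)$ is the kernel of $S(s)\PP\nabla\cdot$, we set
\[
Tf(t)=\int_0^tK(s)*f(t-s)\,ds,\qquad
T_\ell f(t)=\int_0^tp_\ell(s)*K(s)*f(t-s)\,ds,
\]
\[
B(a,b)=-T(a\otimes b),\qquad B_\omega(a,b)=B(\omega*a,b),\qquad
B_\ell(a,b)=-T_\ell(a\otimes b).
\]
For a datum $u_0\in L^{3,\infty}$, the integral forms of
\eqref{NS}--\eqref{NSh} are
\begin{align}
u&=Su_0+\Phi+B(u,u),\label{u}\\
v&=Su_0+\Phi+B_\omega(v,v),\label{v}\\
w&=S_\ell Su_0+\Phi_\ell+B_\ell(w,w).\label{w}
\end{align}
Here $\Phi(t)=\int_0^tS(t-\tau)\PP F(\tau)\,d\tau$, and $\Phi_\ell$ is the same
integral with $S_\ell S$ in place of $S$.

For $1<p<\infty$, let $\X_p$ be the Banach space of measurable fields with
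\[
\|a\|_{\X_p}=\sup_{t>0}\,t^{(1-3/p)/2}\|a(t)\|_{p,\infty}<\infty .
\]
We always assume that $\Phi\in\X_3$. Let $\eta$ be the norm of the bilinear map
$B$ on $\X_3$. A solution is called {\it small} if its $\X_3$ norm is at most
$2\varepsilon$, where
\[
4\eta\varepsilon<1\quad\text{or, whenever \eqref{w} is involved,}\quad
4\eta C_\ell\varepsilon<1 .
\]
These are the bounds used in \cite{CK}; see also Remark \ref{rem:eta}. If the
linear term of an equation has norm at most $\varepsilon$, the contraction
principle provides exactly one small solution.

The first theorem makes the exponent-dependent constants $\varepsilon_p$ of
\cite{CK} unnecessary.

\begin{theorem}\label{th:reg}
Let $3<p<\infty$. If $\Phi\in\X_p$, then small solutions of \eqref{u} and
\eqref{v} belong to $\X_p$. If $\Phi_\ell\in\X_p$, the same holds for \eqref{w}.
\end{theorem}

The next three theorems carry the same numbers as their counterparts in
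\cite{CK}.

\begin{theorem}\label{th:stab}
Let $u,\tilde u$ be small solutions of \eqref{u} with data $(u_0,F)$ and
$(\tilde u_0,\tilde F)$. Then, as $t\to\infty$,
\[
\|u(t)-\tilde u(t)\|_{3,\infty}\to0\quad\Longleftrightarrow\quad
\|S(t)(u_0-\tilde u_0)+\Phi(t)-\tilde\Phi(t)\|_{3,\infty}\to0 .
\]
If this holds and $\Phi,\tilde\Phi\in\X_p$ for some $p>3$, then
$t^{(1-3/q)/2}\|u(t)-\tilde u(t)\|_q\to0$ for $3<q<p$.
\end{theorem}

We call $F$ {\it scale invariant} if $F(x,t)=\lambda^3F(\lambda x,\lambda^2t)$
for all $\lambda>0$. We say that $F$ is {\it of divergence form} if
$F=\nabla\cdot V$ with $\sup_t\|V(t)\|_{3/2,\infty}<\infty$. In that case
$\Phi=TV$ and $\Phi_\ell=T_\ell V$.

\begin{theorem}\label{th:m}
Let $u,v$ be small solutions of \eqref{u} and \eqref{v}, with $F$ scale
invariant or of divergence form. Then
\begin{equation}\label{lim-m}
\lim_{t\to\infty}t^{(1-3/q)/2}\|u(t)-v(t)\|_q=0
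\end{equation}
for $3/2<q<3$. If $\Phi\in\X_p$ for some $p>3$, then \eqref{lim-m} holds for
$3/2<q\le p$.
\end{theorem}

\begin{theorem}\label{th:h}
Let $u,w$ be small solutions of \eqref{u} and \eqref{w}, with $F$ of divergence
form, and put $z=Su_0-S_\ell Su_0$. Then $\|z(t)\|_{3,\infty}\to0$ and
\begin{equation}\label{lim-h0}
\lim_{t\to\infty}t^{(1-3/q)/2}\|u(t)-w(t)-z(t)\|_q=0
\end{equation}
for $3/2<q<3$. If $\Phi,\Phi_\ell\in\X_p$ for some $p>3$, then
\begin{equation}\label{lim-h}
\lim_{t\to\infty}\|u(t)-w(t)\|_{3,\infty}=0,\qquad
\lim_{t\to\infty}t^{(1-3/q)/2}\|u(t)-w(t)\|_q=0\quad(3<q<p).
\end{equation}
\end{theorem}

In particular, for $F=0$ and any small $u_0\in L^{3,\infty}$, homogeneous or
not, \eqref{lim-m} and \eqref{lim-h} hold for every $q\in(3,\infty)$.

The conditions $\Phi,\Phi_\ell\in\X_p$ do not appear in the statements of
\cite[Ths.~2.3 and 2.4]{CK}. The proofs of the $L^p$ limits there do use them,
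through \cite[Props.~4.2, 5.2 and Rem.~6.2]{CK}. They cannot be omitted, even
for the $L^{3,\infty}$ limit.

\begin{proposition}\label{prop:ex}
There are arbitrarily small $u_0\in L^{3,\infty}$ and time-independent
$V\in L^{3/2,\infty}$ such that, with $F=\nabla\cdot V$, the small solutions
behave as follows.

{\rm(i)} In one example, $u_0$ is homogeneous of degree $-1$, $F$ is scale
invariant, and $u(t)-v(t)\not\to0$ in $L^2_{\rm loc}$.

{\rm(ii)} In another, $u_0,V\in C_c^\infty$ and $u(t)-w(t)\not\to0$ in
$L^2_{\rm loc}$.
\end{proposition}

Since $L^{3,\infty}$ and $L^q$, $q\ge3$, embed in $L^2_{\rm loc}$, the two
theorems of \cite{CK} are false as printed for general forces. The example also
shows that the range $q<3$ in the unconditional parts of Theorems \ref{th:m}
and \ref{th:h} cannot be extended upwards.

Section~3 contains the estimates, and Section~4 the comparison lemma and the
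results on \eqref{NS}. Sections 5 and 6 treat \eqref{NSm} and \eqref{NSh}. No
result of \cite{CK} is used.

The closest earlier work is \cite{CK} itself; we know of no later proof of its
theorems on \eqref{NSm} and \eqref{NSh}. Several of our ingredients are
borrowed. For $p=3$, Lemma \ref{lem:MY} is due to Meyer \cite{Mey} and Yamazaki
\cite{Yam}, and the idea of its proof is Meyer's. Persistence of regularity for
small critical solutions is a known principle \cite{FLZZ}. For steady flows,
mixed $L^{3,\infty}$--$L^p$ estimates give it under a smallness condition
independent of $p$ \cite[Sec.~2]{BBIS}. The splitting into a small and a
regular part in the proof of Theorem \ref{th:reg} is the device of Brezis and
Kato \cite{BK}. Rescaling is a classical way to see that a perturbation is
irrelevant for large times; see \cite{BKL} and, for self-similar asymptotics of
\eqref{NS}, \cite{Pla}.

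\section{Marcinkiewicz spaces}

For $1<p<\infty$ we use the norms
\[
\|f\|_{p,\infty}=\sup_{0<|E|<\infty}|E|^{1/p-1}\int_E|f|,\qquad
\|f\|_*=\sup_{|E|\le1}\int_E|f|,
\]
and we put $L^{\infty,\infty}=L^\infty$. Clearly
$\|f\|_*\le\|f\|_{p,\infty}\le\|f\|_p$, and convolution with $k\in L^1$
multiplies each of these norms by at most $\|k\|_1$. Testing on level sets gives
\begin{equation}\label{cheb}
|\{|f|>\sigma\}|\le\sigma^{-p}\|f\|_{p,\infty}^p,\qquad
\min\big(1,|\{|f|>\sigma\}|\big)\le\sigma^{-1}\|f\|_* .
\end{equation}

We take the following textbook facts for granted (see \cite{LR}). First,
$\|fg\|_{r,\infty}\le C\|f\|_{p,\infty}\|g\|_{q,\infty}$ if $1/r=1/p+1/q<1$.
Second, $K(x,s)=s^{-2}K(x/\sqrt s,1)$ and $|K(x,1)|\le C(1+|x|)^{-4}$. Hence
$\|K(s)\|_1=Cs^{-1/2}$ and, by Young's inequality,
\begin{equation}\label{K}
\|K(s)*f\|_{q,\infty}\le Cs^{-\frac12-\frac32(\frac1r-\frac1q)}\|f\|_{r,\infty},
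\qquad 1<r\le q\le\infty .
\end{equation}
The same bounds hold for $p_\ell(s)*K(s)$. They hold for $S(s)$ without the
factor $s^{-1/2}$, so $Su_0$ and $S_\ell Su_0$ belong to $\X_p$ for all $p\ge3$.
Taking $q=r=3/2$ in \eqref{K}, we see that
\begin{equation}\label{low}
Tf,\,T_\ell f\in\X_{3/2}\quad\text{if}\quad\sup_t\|f(t)\|_{3/2,\infty}<\infty .
\end{equation}

\begin{lemma}\label{lem:MY}
Let $3\le p<\infty$, $1/r=1/3+1/p$ and $\beta=(1-3/p)/2$. Then
\[
\|Tf\|_{\X_p}+\|T_\ell f\|_{\X_p}\le C\sup_{t>0}t^\beta\|f(t)\|_{r,\infty}.
\]
\end{lemma}

\begin{proof}
Let the supremum be $1$ and let $0<|E|<\infty$. Estimate \eqref{K} with $q=r$
and with $q=\infty$ gives
\[
|E|^{1/p-1}\int_E|K(s)*f(t-s)|\le\frac{C\,\phi(s|E|^{-2/3})}{s\,(t-s)^{\beta}},
\qquad \phi(\sigma)=\min\big(\sigma^{1/2},\sigma^{-3/(2p)}\big).
\]
Since $\int_0^\infty\phi(\sigma)\,d\sigma/\sigma<\infty$, the integral of the
right side over $0<s<t/2$ is at most $Ct^{-\beta}$. Since $\phi\le1$ and
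$\beta<1$, so is its integral over $t/2<s<t$. The proof for $T_\ell$ is
identical.
\end{proof}

From now on $\B$ denotes any of $B$, $B_\omega$, $B_\ell$, and $\|\B\|$ is its
norm on $\X_3$. The lemma and H\"older's inequality yield
\begin{equation}\label{bil}
\|\B(a,b)\|_{\X_p}+\|\B(b,a)\|_{\X_p}\le C(p)\|a\|_{\X_3}\|b\|_{\X_p},
\qquad 3\le p<\infty .
\end{equation}
Obviously $\|B_\omega\|\le\eta$. Moreover $\|B_\ell\|\le C_\ell\eta$. Indeed, for
fixed $t$ we have $B_\ell(a,b)(t)=\int p_\ell(\xi,1)B(a^\xi,b^\xi)(t)\,d\xi$,
where $a^\xi(x,\tau)=a(x-|t-\tau|^{1/\ell}\xi,\tau)$ has the same norm as $a$.

\begin{remark}\label{rem:eta}
In \cite{CK} the fields are also continuous in time, which does not change the
best constant $\eta$. The averages $a_n(t)=n\int_0^{1/n}a(t+\tau)\,d\tau$ are
Lipschitz in time, have no larger norm than $a$, and tend to $a$ in
$L^2_{\rm loc}$. By the decay of $K$, $B(a_n,b_n)(t)\to B(a,b)(t)$ in
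distributions, and $\|\cdot\|_{3,\infty}$ is lower semicontinuous under this
convergence.
\end{remark}

We rescale vector fields by $a_\lambda(x,t)=\lambda a(\lambda x,\lambda^2t)$ and
tensors by $f_\lambda(x,t)=\lambda^2f(\lambda x,\lambda^2t)$. This preserves the
norms $\|a\|_{\X_p}$ and $\sup_t\|f(t)\|_{3/2,\infty}$. With
$\omega^\lambda(x)=\lambda^3\omega(\lambda x)$, a change of variables gives
\begin{equation}\label{scale}
\begin{gathered}
(\omega*a)_\lambda=\omega^\lambda*a_\lambda,\qquad (Tf)_\lambda=Tf_\lambda,\\
(T_\ell f)_\lambda(t)=\int_0^tp_\ell(\lambda^{2-\ell}s)*K(s)*f_\lambda(t-s)\,ds.
\end{gathered}
\end{equation}
The proofs take place in the two subspaces
\begin{align*}
\N_0&=\{a\in\X_3:\ \|a(t)\|_{3,\infty}\to0\text{ as }t\to\infty\},\\
\N&=\{a\in\X_3:\ \|a_\lambda(t)\|_*\to0\text{ as }\lambda\to\infty,
\text{ for each }t>0\}.
\end{align*}
Since $\|a_\lambda(t)\|_*\le\|a(\lambda^2t)\|_{3,\infty}$, both are closed in
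$\X_3$, and $\N_0\subset\N$.

\begin{lemma}\label{lem:ideal}
Let $\I$ be $\N_0$ or $\N$. If $a\in\I$ and $b\in\X_3$, then $\B(a,b)$ and
$\B(b,a)$ belong to $\I$.
\end{lemma}

\begin{proof}
Convolution with $\omega$ preserves $\I$, so it suffices to treat $B$ and
$B_\ell$.

Let $\I=\N_0$. By density and \eqref{bil} we may assume that $a(\tau)=0$ for
$\tau>R$. For $t>R$, \eqref{K} then bounds the $L^{3,\infty}$ norms of both
terms by $C\int_0^R(t-\tau)^{-1}d\tau$, which tends to $0$.

Let $\I=\N$. For functions $g,h\in L^{3,\infty}$ and $M>0$, splitting according
to whether $|h|\le M$ gives
\[
\|gh\|_*\le M\|g\|_*+\|gh\|_{3/2,\infty}|\{|h|>M\}|^{1/3}
\le M\|g\|_*+CM^{-1}\|g\|_{3,\infty}\|h\|_{3,\infty}^2 .
\]
Thus, for $f=a\otimes b$ or $f=b\otimes a$, the bounded quantity
$\|f_\lambda(\tau)\|_*$ tends to $0$ for each $\tau>0$. By \eqref{scale} and
dominated convergence,
\[
\|(Tf)_\lambda(t)\|_*+\|(T_\ell f)_\lambda(t)\|_*
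\le C\int_0^ts^{-1/2}\|f_\lambda(t-s)\|_*\,ds\to0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:approx}
If $u_0\in L^{3,\infty}$ and $\sup_t\|f(t)\|_{3/2,\infty}<\infty$, then
\[
Su_0-\omega*Su_0,\ \ Su_0-S_\ell Su_0\in\N_0,\qquad
Tf-\omega*Tf,\ \ Tf-T_\ell f\in\N .
\]
\end{lemma}

\begin{proof}
Let $k_{\lambda,s}$ be $\omega^\lambda$ or $p_\ell(\lambda^{2-\ell}s)$. As
$\ell>2$, both are approximate identities when $\lambda\to\infty$ with $s$
fixed. Let $G$ be the kernel of $S(1)$. After rescaling, the $L^{3,\infty}$ norms
of the first two fields at time $\lambda^2$ are at most
$\|G-k_{\lambda,1}*G\|_1\|u_0\|_{3,\infty}\to0$. If $a$ is one of the last two
fields, then \eqref{scale} gives
\[
\|a_\lambda(t)\|_*\le C\int_0^t\|K(s)-k_{\lambda,s}*K(s)\|_1\,ds .
\]
The integrand tends to $0$ and is dominated by $Cs^{-1/2}$.
\end{proof}

\begin{lemma}\label{lem:int}
If $a\in\N\cap\X_r\cap\X_p$ and $r<q<p$, then $t^{(1-3/q)/2}\|a(t)\|_q\to0$ as
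$t\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{cheb}, $m_\lambda(\sigma)=|\{|a_\lambda(1)|>\sigma\}|$ is at most
$C\min(\sigma^{-r},\sigma^{-p})$ and tends to $0$ for each $\sigma>0$. Hence
$\|a_\lambda(1)\|_q^q=q\int_0^\infty\sigma^{q-1}m_\lambda(\sigma)\,d\sigma\to0$.
Take $\lambda=\sqrt t$.
\end{proof}

\section{The Navier--Stokes system}

The following lemma compares a Navier--Stokes solution with a solution of any of
the three systems.

\begin{lemma}\label{lem:comp}
Let $u=y+B(u,u)$ and $u'=y'+\B(u',u')$ be small solutions, and let $\I$ be
$\N_0$ or $\N$. Then $u-u'\in\I$ if and only if
\[
g:=y-y'+B(u,u)-\B(u,u)\in\I .
\]
\end{lemma}

\begin{proof}
We have $(I-L)(u-u')=g$, where $Ld=\B(d,u)+\B(u',d)$. On $\X_3$ the norm of $L$
is at most $4\varepsilon\|\B\|<1$, and $L\I\subset\I$ by Lemma \ref{lem:ideal}.
As $\I$ is closed, both $I-L$ and its inverse $\sum_{n\ge0}L^n$ preserve $\I$.
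\end{proof}

\begin{proof}[Proof of Theorem \ref{th:reg}]
Write the equation as $a=y+\B(a,a)$, with $y\in\X_3\cap\X_p$. The operator
$L=\B(a,\cdot)$ has norm less than $1$ on $\X_3$, so $a=\sum_{n\ge0}L^ny$ in
$\X_3$. By \eqref{bil}, every partial sum $b$ belongs to $\X_3\cap\X_p$. Again by
\eqref{bil}, we can choose $b$ so close to $a$ in $\X_3$ that
$L'=\B(a-b,\cdot)$ has norm less than $1$ both on $\X_3$ and on $\X_3\cap\X_p$.
Now
\[
(I-L')a=y+\B(b,a)\in\X_3\cap\X_p ,
\]
and the Neumann series of $L'$ gives $a\in\X_3\cap\X_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:stab}]
The equivalence is Lemma \ref{lem:comp} with $\B=B$ and $\I=\N_0$. For the last
claim, $u-\tilde u\in\N\cap\X_3\cap\X_p$ by Theorem \ref{th:reg}, and Lemma
\ref{lem:int} applies.
\end{proof}

\section{The mollified Navier--Stokes system}

\begin{proof}[Proof of Theorem \ref{th:m}]
First, $\Phi-\omega*\Phi\in\N$. For $F$ of divergence form this is Lemma
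\ref{lem:approx}. For scale invariant $F$ we have $\Phi_\lambda=\Phi$, so
\[
(\Phi-\omega*\Phi)_\lambda(t)=\Phi(t)-\omega^\lambda*\Phi(t).
\]
As $\Phi(t)\in L^{3,\infty}\subset L^2+L^4$, this tends to $0$ in $L^2+L^4$, and
hence in $\|\cdot\|_*$.

Since $u=Su_0+\Phi-T(u\otimes u)$, Lemma \ref{lem:approx} now gives
$u-\omega*u\in\N$. By Lemma \ref{lem:ideal},
\[
B(u,u)-B_\omega(u,u)=B(u-\omega*u,u)\in\N ,
\]
and so $u-v\in\N$ by Lemma \ref{lem:comp}. Moreover $u-v=Tf$ with
$f=(\omega*v)\otimes v-u\otimes u$, so $u-v\in\X_{3/2}$ by \eqref{low}. Lemma
\ref{lem:int} gives \eqref{lim-m} for $3/2<q<3$.

If $\Phi\in\X_p$, then $u,v\in\X_p$ by Theorem \ref{th:reg}, and Lemma
\ref{lem:int} covers all $q\in(3/2,p)$. To include $q=p$, choose $m>p$ with
$\theta=\frac12+\frac3p-\frac3{2m}<1$. Since
$\|f(\tau)\|_{p/2,\infty}\le C\tau^{3/p-1}$, estimate \eqref{K} yields
\[
\|Tf(t)\|_{m,\infty}\le C\int_0^t(t-\tau)^{-\theta}\tau^{3/p-1}\,d\tau
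=Ct^{-(1-3/m)/2}.
\]
Thus $u-v\in\X_m$, and Lemma \ref{lem:int} applies with $m$ in place of $p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ex}\,{\rm(i)}]
Let $U$ be a divergence-free field with $U\in L^{3,\infty}$ and
$\nabla U\in L^{3/2,\infty}$. For $\delta>0$ put
\begin{equation}\label{steady}
u_0=\delta U,\qquad V=u_0\otimes u_0-\nabla u_0,\qquad F=\nabla\cdot V .
\end{equation}
Then $u(t)\equiv u_0$ solves \eqref{u}. By Lemma \ref{lem:MY}, the linear terms
of \eqref{u}--\eqref{w} are $O(\delta)$ in $\X_3$, so all three small solutions
exist for small $\delta$. The force is also admissible in the sense of
\cite{CK}: $\Phi(t)=\int_0^tK(s)*V\,ds$ is norm continuous for $t>0$ by
\eqref{K}, and tends weakly to $0$ as $t\to0$ by \eqref{low}.

Take $U=(-x_2,x_1,0)/|x|^2$, so that $F$ is scale invariant. For
divergence-free $\varphi\in C_c^\infty$,
\[
\frac d{dt}\langle v,\varphi\rangle
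=\langle v,\Delta\varphi\rangle+\langle(\omega*v)\otimes v-V,\nabla\varphi\rangle .
\]
Suppose that $v(t)\to u_0$ in $L^2_{\rm loc}$. Integrating over $(t,t+1)$ and
letting $t\to\infty$, we get
$\langle(\omega*U-U)\otimes U,\nabla\varphi\rangle=0$ for all such $\varphi$.
Hence
\[
\operatorname{curl}\big((U\cdot\nabla)U\big)
=\operatorname{curl}\big(((\omega*U)\cdot\nabla)U\big)\qquad\text{for }x\ne0 .
\]
The right side is $O(|x|^{-3})$ near the origin, because $\omega*U$ is smooth.
Since $(U\cdot\nabla)U=-(x_1,x_2,0)/|x|^4$, the left side equals
$4x_3(-x_2,x_1,0)/|x|^6$, which is nonzero and homogeneous of degree $-4$. This
is a contradiction.
\end{proof}

\section{The hyperviscous Navier--Stokes system}

\begin{proof}[Proof of Theorem \ref{th:h}]
For $u'=w$, the field $g$ of Lemma \ref{lem:comp} is
\[
g=z+(T-T_\ell)(V-u\otimes u).
\]
By Lemma \ref{lem:approx}, $z\in\N_0$ and $g\in\N$. Hence $u-w\in\N$. By
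\eqref{low},
\[
u-w-z=T(V-u\otimes u)-T_\ell(V-w\otimes w)\in\N\cap\X_{3/2},
\]
and Lemma \ref{lem:int} gives \eqref{lim-h0} for $3/2<q<3$.

If $\Phi,\Phi_\ell\in\X_p$, then $u,w\in\X_p$ by Theorem \ref{th:reg}. Also
$z\in\X_p$, so \eqref{lim-h0} holds for $3/2<q<p$. The case $q=3$, together with
$z\in\N_0$, gives the first limit in \eqref{lim-h}. The second is Lemma
\ref{lem:int} applied to $u-w\in\N\cap\X_3\cap\X_p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ex}\,{\rm(ii)}]
Use \eqref{steady} with a nonzero divergence-free $U\in C_c^\infty$. Then
\[
\frac d{dt}\langle w,U\rangle
=\langle w,\Delta U-(-\Delta)^{\ell/2}U\rangle+\langle w\otimes w-V,\nabla U\rangle .
\]
Suppose that $w(t)\to u_0$ in $L^2_{\rm loc}$. We integrate over $(t,t+1)$ and
let $t\to\infty$. This is legitimate in the nonlocal term because $w$ is bounded
in $L^{3,\infty}$ and $|(-\Delta)^{\ell/2}U|\le C(1+|x|)^{-3-\ell}$. The result
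is $\delta\|(-\Delta)^{\ell/4}U\|_2^2=0$, a contradiction.
\end{proof}

\begin{remark}
For an arbitrary force of divergence form, Lemma \ref{lem:comp} with $\I=\N_0$
gives an exact criterion: $\|u(t)-w(t)\|_{3,\infty}\to0$ if and only if
$(T-T_\ell)(V-u\otimes u)\in\N_0$. It is asserted in \cite[Lem.~6.2]{CK} that
$(T-T_\ell)f\in\N_0$ for all bounded $f$ that are continuous in time. The
example above shows that this is not so. The proof given there bounds the
infinite quantity $\sup_{\gamma t\le\tau\le t}(t-\tau)^{-(1/2-1/\ell)}$ by a
negative power of $t$. Lemma \ref{lem:approx}, with $\N$ in place of $\N_0$, is
the valid substitute.
\end{remark}

\end{document}
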